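\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\E}{\mathbb{E}}

\title{Residual cutwidth and tight bounds for approximation by read-once branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{residual cutwidth} of a graph is the smallest cutwidth attainable by deleting a given number of edges. We show that, for graphs of bounded degree, this parameter characterizes the size of nondeterministic read-once branching programs (NROBPs) that approximate the monotone 2-CNF of the graph, even when the approximation may err on both sides.

We use this to determine the trade-off between size and accuracy for CNFs with $n$ variables and treewidth $k$. For approximation ratio $2^r$, with $r+k$ at most a small constant fraction of $n$, the worst-case size is $n\,(n/(r+k))^{\Theta(k)}$. Razgon proved a lower bound of $n^{\Omega(k)}$ for one-sided approximations of ratio $2^{\sqrt n}$. We obtain it, for the same CNFs, for two-sided approximations of ratio $2^{n^{1-\eta}}$ with any fixed $\eta>0$, and this range is the best possible.

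We also settle two questions about stronger models. Randomized read-once programs for these CNFs need size $n^{\Omega(k)}$ when the error is at most a small multiple of $1/\log n$, but have FPT size when the error is constant. Finally, every CNF of treewidth $k$ has a nondeterministic read-twice program of size $2^{O(k^2)}n^{O(1)}$.
\end{abstract}

\section{Introduction}
This paper studies the following graph parameter. For a graph $G$ and $r\ge 0$, the \emph{residual cutwidth} $\cw_r(G)$ is the smallest cutwidth of a graph obtained from $G$ by deleting at most $r$ edges. For bounded degree, cutwidth and pathwidth agree up to a constant factor, so $\cw_r(G)$ measures how much of the pathwidth of $G$ survives $r$ deletions. We exhibit $n$-vertex graphs of treewidth at most $k$ and max-degree $7$ for which it is $\Omega(k\log(n/(r+k)))$.

Our motivation is the representation of CNFs of primal treewidth $k$ by nondeterministic read-once branching programs (NROBPs). Razgon \cite{RazgonAlgo} showed that size $n^{\Omega(k)}$ may be necessary, which rules out a fixed-parameter tractable (FPT) bound $f(k)n^{O(1)}$. In \cite{RazgonPartial} he defined classes ${\bf\Phi}_k$ of such CNFs and extended the lower bound to every function $F\subseteq\varphi$ with $\varphi\in{\bf\Phi}_k$ and $|\varphi|/|F|\le 2^{\sqrt n}$. (Functions are identified with their sets of satisfying assignments.) He asked about two-sided approximations and about randomized programs. To our knowledge, his theorem has remained the strongest one on approximating CNFs of bounded treewidth.

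We allow $F$ to be arbitrary and measure its quality by the \emph{ratio}
\[
\rho(F,\varphi)=\frac{|\varphi|}{|F\cap\varphi|}\cdot\frac{|F|}{|F\cap\varphi|}.
\]
The first factor charges for lost satisfying assignments and the second for spurious ones. For $F\subseteq\varphi$ this is the ratio of \cite{RazgonPartial}. Our main result, Theorem \ref{mainbound}, says that the size needed for ratio $2^r$ is, in the worst case over CNFs of treewidth $k$,
\[
n\left(\frac{n}{r+k}\right)^{\Theta(k)}
\]
throughout the range $r+k\le\delta n$, where $\delta>0$ is an absolute constant. The lower bound also holds for ${\bf\Phi}_k$ itself when $r+k\le n/k^2$. Thus the error may be two-sided, and $2^{\sqrt n}$ may be replaced by $2^{n^{1-\eta}}$ for any fixed $\eta>0$. On the other hand, for fixed $k$, ratio $2^{n^{1-o(1)}}$ is attainable in size $n^{1+o(1)}$. Behind this result is Theorem \ref{general}, which gives upper and lower bounds in terms of residual cutwidth for the monotone 2-CNF of \emph{every} graph of bounded degree.

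Let us compare the approach with earlier ones. Cutting a computation path at several nodes to obtain a rectangle goes back to Borodin, Razborov and Smolensky \cite{BRS}. The idea of using many bottlenecks at once to withstand an exponential ratio is from \cite{RazgonPartial}. There a path is cut into $\sqrt n$ equal blocks, partial matching width supplies a matching for each block, and the inclusion $F\subseteq\varphi$ forces one end of each matching edge to be true. We place the cuts greedily instead, and residual cutwidth guarantees that they separate enough edges.

Once $F$ may contain falsifying assignments, no variable is forced, and we use a spectral estimate. Discrepancy bounds for approximation were proved by Bollig, Sauerhoff and Wegener \cite{BSW} and by de Colnet and Mengel \cite{CM}. The latter consider the condition $|F\triangle\varphi|\le\varepsilon|\varphi|$ with $\varepsilon<1$, which implies $\rho\le(1+\varepsilon)/(1-\varepsilon)^2$, and their method needs disjoint rectangles. Our estimate compares each rectangle with $\sqrt{|F||\varphi|}$, so the overlaps caused by nondeterminism do no harm. Note that measuring the error as a fraction of all $2^n$ assignments would be uninformative here, since our CNFs are exponentially close to the constant $0$ in that sense.

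The remaining results show how far the lower bound extends to other models. For randomized read-once programs with error $\varepsilon$, the answer to the question of \cite{RazgonPartial} depends on $\varepsilon$. Theorem \ref{random} shows that the size for the hard CNFs is $2^{\Theta(k\min\{1/\varepsilon,\,\log(n/k)\})}$, up to a factor of $n$ and provided the minimum is not too small. So a non-FPT lower bound holds for error a small multiple of $1/\log n$, and fails for constant error. That error reduction can be expensive in this model was first shown, for other functions, by Sauerhoff \cite{Sau97}.

For nondeterministic read-twice programs, Razgon \cite{RazgonSplit} proved an FPT upper bound when each variable occurs in a bounded number of clauses, and left the general case open. Theorem \ref{twice} gives an FPT upper bound for all CNFs of bounded treewidth. Hence the read-once restriction in the main theorem cannot be relaxed.

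Section \ref{sec:prelim} collects definitions and basic facts. Section \ref{sec:width} deals with residual cutwidth, and Section \ref{sec:lower} proves the main theorem. Sections \ref{sec:random} and \ref{sec:twice} treat randomized and read-twice programs. The spectral estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

{\bf Functions and approximations.}
An assignment to a set $V$ of variables is a vector $x\in\{0,1\}^V$, and we write $n=|V|$. We call $F$ an \emph{$r$-approximation} of $\varphi$ if $F\cap\varphi\neq\emptyset$ and $\rho(F,\varphi)\le 2^r$. A \emph{rectangle} with respect to a partition $A,B$ of $V$ is a set $\mathcal A\times\mathcal B$ with $\mathcal A\subseteq\{0,1\}^A$ and $\mathcal B\subseteq\{0,1\}^B$. Logarithms are binary unless a base is shown.

{\bf Graphs and CNFs.}
The treewidth and pathwidth of a CNF are those of its primal graph. For a graph $G$, the CNF $\varphi(G)$ has variable set $V(G)$ and a clause $(u\vee v)$ for each edge $uv$. An edge \emph{crosses} a set of vertices if exactly one of its ends lies in the set. The \emph{cutwidth} $\cw(G)$ is the least $w$ such that, for some permutation of $V(G)$, every prefix is crossed by at most $w$ edges.

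\begin{definition}[{\bf Nondeterministic branching programs}]
A nondeterministic branching program is a directed acyclic graph with one source and one sink in which edges may carry literals. It accepts $x$ if all the literals on some source-sink path are true under $x$. Its size is its number of nodes. It is a NROBP if every variable occurs exactly once on every source-sink path, and it is \emph{read-twice} if every variable occurs at most twice on every such path. We write $\size_r(\varphi)$ for the least size of a NROBP representing an $r$-approximation of $\varphi$.
\end{definition}

The convention `exactly once' is that of \cite{RazgonPartial}. Enforcing it on a program that reads variables at most once increases the size only polynomially. Under this convention, all paths from the source to a node $\sigma$ read the same set of variables, which we call the variables \emph{before} $\sigma$. A NROBP has at least $n+1$ nodes.

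{\bf OBDDs.}
An OBDD is a deterministic read-once program with a fixed variable order. Without its rejecting nodes it is a NROBP. A CNF of pathwidth $w$ has an OBDD of size $O(n2^w)$, which remembers the values in the current bag \cite{FPV}. Likewise $\varphi(G)$ has an OBDD of size at most $n2^{\cw(G)}+1$, which remembers the variables already read that have an unread neighbour.

{\bf Scattered edges.}
For $\Delta\ge1$ put $\beta=\beta(\Delta)=4^{-\Delta}/(16\Delta^3)$.

\begin{proposition}\label{scatter}
Let $G$ have max-degree at most $\Delta$, and let $W$ be a set of at least $t$ edges. There are edges $u_1v_1,\dots,u_Jv_J$ in $W$ whose closed neighbourhoods $N_i=N[u_i]\cup N[v_i]$ are pairwise disjoint and have the following property. Choose any sets $U_i\subseteq N_i$, and let $f(x)$ be the number of $i$ such that $x$ equals $1$ throughout $U_i$. Then, for $x$ uniform in $\varphi(G)$,
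\[
\E\,(7/8)^{f(x)}\le 2^{-\beta t}.
\]
\end{proposition}

{\bf Proof.}
At most $2\Delta^2$ vertices are within distance $2$ of the ends of an edge, and at most $2\Delta^3$ edges meet these vertices. A greedy choice therefore gives $J\ge t/(2\Delta^3)$ edges with disjoint $N_i$.

Condition on the values of all variables outside $U_i$. At most $2^{|U_i|}\le4^\Delta$ completions satisfy $\varphi(G)$, they are equally likely, and by monotonicity the all-ones completion is among them. So, given any values on $U_1,\dots,U_{i-1}$, the index $i$ is counted by $f$ with probability at least $4^{-\Delta}$. Hence the expectation is at most $(1-4^{-\Delta}/8)^J\le 2^{-\beta t}$.
$\blacksquare$

\section{Residual cutwidth}\label{sec:width}

\begin{definition}[{\bf Residual cutwidth}]
For real $r\ge0$, let
\[
\cw_r(G)=\min\{\cw(G-D) : D\subseteq E(G),\ |D|\le r\}.
\]
\end{definition}

The goal of this section is Theorem \ref{mainwidth}, a lower bound on $\cw_r$ for certain graphs of small treewidth. We first record the property of the parameter that is used for branching programs.

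\begin{lemma}\label{greedy}
Let $p=\cw_r(G)\ge1$. Every permutation of $V(G)$ has a family of at most $\lfloor r/p\rfloor+1$ prefixes such that at least $\max\{r,p\}$ edges cross some member of the family.
\end{lemma}

{\bf Proof.}
Scan the prefixes in order of length. Whenever the current prefix is crossed by at least $p$ unmarked edges, select it and mark those edges. Stop as soon as more than $r$ edges are marked.

This must happen. Otherwise the final set $D$ of marked edges has size at most $r$, and every prefix is crossed by fewer than $p$ edges of $G-D$, contrary to the definition of $p$. Each selection marks at least $p$ edges, and at most $r$ edges are marked before the last selection. Both bounds follow.
$\blacksquare$

{\bf Graphs $T(H)$.}
We use the construction of \cite{RazgonAlgo,RazgonPartial}. Given a tree $T$ and a graph $H$ with $m$ vertices, $T(H)$ has one copy of $H$ for each node of $T$, and corresponding vertices are joined whenever their copies belong to adjacent nodes. Its treewidth is less than $2m$. We write $T_\ell$ for the complete rooted ternary tree of height $\ell$, which has $(3^{\ell+1}-1)/2$ nodes.

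{\bf Expansion.}
For $0<\gamma\le1$, call $H$ \emph{$\gamma$-expanding} if every set $Y$ of at most $3m/4$ vertices is crossed by at least $\gamma|Y|$ edges. A path is $(1/m)$-expanding. There is a constant $\gamma_0>0$ such that cubic $\gamma_0$-expanding graphs exist for all sufficiently large even $m$. This follows from the linear edge expansion of random cubic graphs \cite{Bollobas}, applied to $Y$ or to its complement.

For the rest of the section, $H$ is a $\gamma$-expanding graph with $m$ vertices. Put $j_0=\lceil\log_3(2/\gamma)\rceil$ and $N_0=|V(T_{j_0})|$. Then $3^{j_0}\le6/\gamma$ and $2/\gamma\le N_0\le 9/\gamma$.

\begin{lemma}\label{iso}
Let $S$ be a tree, and let $A,B$ partition $V(S(H))$ with $|A|,|B|\ge m/(2\gamma)$. Then at least $m/2$ edges join $A$ to $B$.
\end{lemma}

{\bf Proof.}
Suppose that one copy of $H$ has more than $3m/4$ vertices in $A$ and another has more than $3m/4$ vertices in $B$. Then more than $m/2$ vertices of $H$ lie in $A$ in the first copy and in $B$ in the second. The paths joining their two copies along $S$ are disjoint, and each contains an edge from $A$ to $B$.

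Otherwise we may assume that every copy has at most $3m/4$ vertices in $A$. Expansion within the copies then gives at least $\gamma|A|\ge m/2$ edges.
$\blacksquare$

The next lemma is a randomized form of the classical `middle subtree' argument for pathwidth, which is also used in \cite{RazgonPartial}. It finds the crossing edges inside a small subtree chosen without knowledge of the permutation. This will matter in Section \ref{sec:random}.

\begin{lemma}\label{comb}
Let $h\ge1$ and $T=T_{h+j_0}$. There is a random subtree $S$ of $T$, always with at most $2h(h+N_0)$ nodes, such that the following holds for every permutation of $V(T(H))$. With probability at least $1/5$, some prefix is crossed by at least $mh/12$ edges of $S(H)$. In particular, $\cw(T(H))\ge mh/12$.
\end{lemma}

{\bf Proof.}
Choose a uniformly random descending path $y_0,\dots,y_h$ from the root. For each $i<h$, start independent uniformly random descending paths at the two children of $y_i$ other than $y_{i+1}$, and let them end at nodes $z_i,z'_i$ of depth $h$. Let $S_i$ consist of $y_i$, these two paths, and the full subtrees rooted at $z_i$ and $z'_i$. The trees $S_0,\dots,S_{h-1}$ are disjoint and have at most $2(h+N_0)$ nodes each. Let $S$ be the subtree induced by their nodes.

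Fix a permutation. The subtree rooted at a node $z$ of depth $h$ carries $N_0m$ vertices of $T(H)$. Let $t(z)$ be the position in the permutation of the $\lfloor N_0m/2\rfloor$-th of them. These positions are distinct. Let $A$ be the prefix of length $t(y_h)$, and call $i$ \emph{good} if $t(y_h)$ lies between $t(z_i)$ and $t(z'_i)$.

If $i$ is good, then both $A$ and its complement contain at least $\lfloor N_0m/2\rfloor\ge m/(2\gamma)$ vertices of $S_i(H)$. By Lemma \ref{iso}, at least $m/2$ edges of $S_i(H)$ cross $A$.

Given $y_i$, we can generate $y_h,z_i,z'_i$ by choosing a uniform node of depth $h$ in each of the three subtrees below $y_i$, and then choosing uniformly which of them is $y_h$. So $i$ is good with probability $1/3$. The number of good indices is at most $h$ and has mean $h/3$. It is therefore at least $h/6$ with probability at least $1/5$.
$\blacksquare$

\begin{theorem}\label{mainwidth}
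If $G=T_\ell(H)$ has $n$ vertices, then for every $r\ge0$,
\[
\cw_r(G)\ \ge\ \frac m{12}\log_3\frac{\gamma n}{3^{15}(r+m)}.
\]
\end{theorem}

{\bf Proof.}
We may assume that the right-hand side is positive. Let $j=\lfloor\log_3(m3^\ell/(r+m))\rfloor\le\ell$ and $h=j-j_0$. Since $m3^\ell\ge2n/3$ and $3^{j_0}\le 6/\gamma$, we have
\[
h\ \ge\ \log_3\frac{\gamma n}{27(r+m)}\ >\ 12.
\]
The graph $G$ contains $3^{\ell-j}\ge r/m$ disjoint copies of $T_j(H)$. When at most $r$ edges are deleted, one of these copies loses at most $m$ edges. By Lemma \ref{comb}, its cutwidth is still at least $mh/12-m=m(h-12)/12$.
$\blacksquare$

\section{A branching program lower bound involving residual cutwidth}\label{sec:lower}

This section is devoted to the following result.

\begin{theorem}\label{mainbound}
There are constants $c_1,c_2,\delta>0$ such that the following holds for all sufficiently large $k$. Let $r\ge0$, and write $a=n/(r+k)$ for a CNF with $n$ variables.
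\begin{enumerate}
\item There is an infinite class ${\bf\Psi}_k$ of monotone 2-CNFs of treewidth at most $k$ such that $\size_r(\varphi)\ge n\,a^{c_1k}$ whenever $\varphi\in{\bf\Psi}_k$ and $a\ge1/\delta$.
\item The same inequality holds whenever $\varphi\in{\bf\Phi}_k$ and $a\ge k^2$.
\item If $\varphi$ is any satisfiable CNF of treewidth at most $k$ and $a\ge2$, then some $r$-approximation $F\subseteq\varphi$ has an OBDD of size at most $n\,a^{c_2k}$.
\end{enumerate}
\end{theorem}

Let $m=2\lfloor k/4\rfloor$. Both classes consist of the CNFs $\varphi(T_\ell(H))$, $\ell\ge1$, for a graph $H$ with $m$ vertices. For ${\bf\Phi}_k$, as in \cite{RazgonPartial}, $H$ is a path. For ${\bf\Psi}_k$ we take $H$ cubic and $\gamma_0$-expanding. In both cases the treewidth is at most $k$ and the max-degree is at most $7$. Taking $r=\sqrt n$ and $F\subseteq\varphi$ in part 2 recovers the lower bound of \cite{RazgonPartial}.

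The proof needs the fact that a rectangle correlates poorly with $\varphi(G)$ when its partition is crossed by many edges.

\begin{theorem}\label{rect}
Let $G$ have max-degree at most $\Delta$, and let $\varphi=\varphi(G)$. Let $R$ be a rectangle with respect to a partition $A,B$ of $V(G)$ with at least $t$ edges between $A$ and $B$. Then
\[
|R\cap\varphi|^2\le2^{-\beta t}\,|R|\,|\varphi|.
\]
\end{theorem}

We prove Theorem \ref{rect} in the appendix. Together with Lemma \ref{greedy}, it gives the following characterization.

\begin{theorem}\label{general}
For every $\Delta$ there is $c\in(0,1)$ such that, for every $n$-vertex graph $G$ of max-degree at most $\Delta$ and every $0\le r\le n$,
\[
c\,(r+1)\,2^{\,c\cdot\cw_{r/c}(G)}\ \le\ \size_r(\varphi(G))\ \le\ n\,2^{\cw_r(G)}+1.
\]
\end{theorem}

{\bf Proof.}
Write $\varphi=\varphi(G)$. For the upper bound, take $D$ attaining $\cw_r(G)$ and let $F=\varphi(G-D)\supseteq\varphi$. Then $F$ has an OBDD of the stated size. Choose one end of each edge of $D$. Setting the chosen variables to $1$ maps $F$ into $\varphi$, and each assignment has at most $2^r$ preimages. So $\rho(F,\varphi)=|F|/|\varphi|\le2^r$.

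For the lower bound, let $Z$ be a NROBP of size $s$ representing an $r$-approximation $F$. Put $r'=4r/\beta$ and $p=\cw_{r'}(G)$. We show that $s\ge c(r+1)2^{cp}$ for some $c\le\beta/4$ depending only on $\Delta$. This suffices, since $\cw_{r/c}(G)\le p$. If $p<\Delta$, the inequality follows from $s\ge n+1\ge r+1$ for small enough $c$. So assume $p\ge\Delta$, and put
\[
q=\lfloor r'/p\rfloor+1,\qquad t=\max\{r',p\}\ge qp/2.
\]
As $p>0$, we have $r'<|E(G)|\le\Delta n/2$, and hence $q\le n+1\le s$.

Each source-sink path $P$ defines a permutation of $V(G)$. Apply Lemma \ref{greedy} to it, with $r'$ in place of $r$. For each selected prefix, choose a node of $P$ that has exactly this prefix before it. This gives a set $\tau=\tau(P)$ of at most $q$ nodes. Let $R_\tau\subseteq F$ be the set of assignments carried by the source-sink paths through all nodes of $\tau$. The sets $R_\tau$ cover $F$, and their number is at most $\sum_{i\le q}\binom si\le(es/q)^q$.

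Fix such a $\tau$. Its nodes cut each path through them into segments. The block of variables read by each segment does not depend on the path, and corresponding segments of different paths can be exchanged. Thus $R_\tau$ is a Cartesian product of sets of assignments to the blocks.

At least $t$ edges of $G$ join different blocks. A random 2-colouring of the blocks separates the ends of each such edge with probability $1/2$, so some colouring separates at least $t/2$ of them. The set $R_\tau$ is a rectangle with respect to the two colour classes. By Theorem \ref{rect},
\[
|R_\tau\cap\varphi|\le2^{-\beta t/4}\sqrt{|R_\tau||\varphi|}\le2^{-\beta t/4}\sqrt{|F||\varphi|}.
\]
Summing over $\tau$ gives
\[
2^{-r/2}\ \le\ \frac{|F\cap\varphi|}{\sqrt{|F||\varphi|}}\ \le\ (es/q)^q\,2^{-\beta t/4}.
\]
Since $r/2=\beta r'/8\le\beta t/8$, we get $(es/q)^q\ge2^{\beta t/8}\ge2^{\beta qp/16}$. Finally, $2qp\ge r'+p\ge r+1$, so
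\[
s\ \ge\ \frac qe\,2^{\beta p/16}\ \ge\ \frac{r+1}{2ep}\,2^{\beta p/16}\ \ge\ c\,(r+1)\,2^{cp}
\]
for a suitable $c$.
$\blacksquare$

{\bf Proof of Theorem \ref{mainbound}.}
Let $c$ be the constant of Theorem \ref{general} for $\Delta=7$, and let $\varphi=\varphi(G)$ belong to either class. As $r/c+m\le(r+k)/c$, Theorem \ref{mainwidth} gives
\[
\cw_{r/c}(G)\ge\frac m{12}\log_3\frac{c\gamma a}{3^{15}}.
\]
In part 1 we have $\gamma=\gamma_0$, and we take $\delta$ small. In part 2 we have $\gamma=1/m$ and $a\ge k^2$, with $k$ large. In both cases the right-hand side is $\Omega(k\log a)$. By Theorem \ref{general}, $\size_r(\varphi)\ge c(r+1)a^{2c_1k}$ for an absolute constant $c_1>0$. Now $r+1\ge n/(ak)$, and $ak/c\le a^{c_1k}$ for $a\ge2$ and large $k$. Parts 1 and 2 follow.

For part 3, put $y=(k+1)n/\max\{r,k+1\}$ and root a tree decomposition of width at most $k$. We build a set $X$ by the usual separator argument. While more than $y$ variables remain, take a lowest node such that the bags of its subtree contain more than $y$ remaining variables. Add its bag to $X$, and discard all variables in the bags of its subtree.

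If $r<k+1$, then $y=n$ and $X$ is empty. Otherwise there are at most $n/y=r/(k+1)$ rounds. In either case $|X|\le r$. Each component of the primal graph minus $X$ has at most $y\le2a(k+1)$ vertices.

In a graph of treewidth at most $k$, some set of at most $k+1$ vertices leaves components of at most half the size. Recursing until the components have at most $k+1$ vertices shows that the primal graph minus $X$ has pathwidth $O(k\log a)$.

Let $F$ consist of the satisfying assignments of $\varphi$ that extend the most frequent assignment to $X$. Then $|F|\ge2^{-r}|\varphi|$. An OBDD for $F$ checks the values on $X$ and then evaluates the restricted CNF, in size $n\,a^{O(k)}$.
$\blacksquare$

\section{Randomized read-once branching programs}\label{sec:random}

A \emph{randomized read-once program} has an accepting sink, a rejecting sink, nodes that test a variable, and nodes that choose one of two successors by a fair coin. No path tests a variable twice. The program has \emph{error} $\varepsilon$ if, on every input, its answer is wrong with probability at most $\varepsilon$.

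\begin{theorem}\label{random}
\begin{enumerate}
\item There is a constant $C$ such that the following holds for all sufficiently large $k$. Put $\lambda=\min\{1/\varepsilon,\log(n/k)\}$. Suppose that $\varphi\in{\bf\Psi}_k$ and $\lambda\ge C$, or that $\varphi\in{\bf\Phi}_k$ and $\lambda\ge Ck$. Then the least size of a randomized read-once program for $\varphi$ with error $\varepsilon$ lies between $2^{\Omega(k\lambda)}$ and $n\,2^{O(k\lambda)}$.
\item For every $k$ and $\varepsilon>0$, every CNF of treewidth at most $k$ has a randomized read-once program with error $\varepsilon$ and size $O_{k,\varepsilon}(n\log n)$.
\end{enumerate}
\end{theorem}

The lower bound uses the idea behind the one-way communication bound for the index function \cite{KNR}: a single node cannot predict many bits that have already been read. Sauerhoff \cite{Sau98} used this idea for randomized read-once programs. Here Lemma \ref{comb} confines the predictions to a small subgraph, on which few errors are expected.

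\begin{lemma}\label{predict}
Let $H$ be $\gamma$-expanding, with $m$ vertices and max-degree at most $3$. Let $h\ge1$, let $G=T_{h+j_0}(H)$ have $n'$ vertices, and let $\beta=\beta(7)$. If $\varepsilon(h+N_0)\le\beta/480$, then every randomized read-once program for $\varphi=\varphi(G)$ with error $\varepsilon$ has size $s\ge2^{\beta mh/24}/(30n')$.
\end{lemma}

{\bf Proof.}
Toss the coins at all nodes in advance. This gives a random deterministic read-once program $Z$ that errs on each input with probability at most $\varepsilon$. By inserting dummy tests on its edges in the standard way, we may assume that every source-sink path of $Z$ tests every variable exactly once, and that $Z$ has at most $3n's$ nodes.

Independently of $Z$ and of each other, choose $S$ as in Lemma \ref{comb} and $x$ uniformly in $\varphi$. Let $x^v$ be $x$ with the variable $v$ set to $0$. Let $M$ be the set of vertices $v$ of $S(H)$ such that $Z$ errs on $x^v$. Put $w=mh/12$. Then $\E|M|\le2\varepsilon mh(h+N_0)\le\beta w/20$, so
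\begin{equation}\label{markov}
\Pr[\,|M|>\beta w/2\,]\le1/10.
\end{equation}
Call a node of $Z$ \emph{heavy} if the set of variables before it is crossed by at least $w$ edges of $S(H)$. The order in which $Z$ reads $x$ is independent of $S$. By Lemma \ref{comb}, the computation on $x$ visits a heavy node with probability at least $1/5$.

Now fix $Z$, $S$ and a heavy node $\sigma$, and let $A$ be the set of variables before $\sigma$. Apply Proposition \ref{scatter} to the edges of $S(H)$ crossing $A$. Name the ends so that $u_i\in A$ and $v_i\notin A$, and take $U_i=N_i\setminus\{u_i\}$. Let $o_i(x)$ be the answer of $Z$ when it is started at $\sigma$ on input $x^{v_i}$. This answer does not depend on the variables in $A$. Let $Y(x)$ count the indices $i$ with $o_i(x)\neq\varphi(x^{v_i})$. If the computation on $x$ visits $\sigma$, then so does the computation on each $x^{v_i}$, and therefore $Y(x)\le|M|$.

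We estimate $Y$ for uniform $x\in\varphi$, without conditioning on the visit to $\sigma$. Fix the values of all variables except $u_1,\dots,u_J$. This determines $f(x)$ and every $o_i(x)$. The vertices $u_i$ are pairwise non-adjacent, so their values are conditionally independent. For each of the $f(x)$ indices with $x=1$ on $U_i$, the bit $x_{u_i}$ is uniform and $\varphi(x^{v_i})=x_{u_i}$. Hence
\[
\E\,2^{-Y}\le\E\,(3/4)^{f(x)}\le2^{-\beta w},
\]
and Markov's inequality gives $\Pr[Y\le\beta w/2]\le2^{-\beta w/2}$.

Take a union bound over the heavy nodes and average over $Z$ and $S$. Together with \eqref{markov}, this gives $1/5\le1/10+3n's\,2^{-\beta w/2}$, which is the claimed bound.
$\blacksquare$

{\bf Proof of Theorem \ref{random}.}
Let $\varphi=\varphi(T_\ell(H))$, and put
\[
h=\min\{\ell-j_0,\ \lfloor\beta/(480\varepsilon)\rfloor-N_0\}.
\]
We have $\ell=\Theta(\log(n/k))$. Also $j_0\le N_0\le9/\gamma$, which is $O(1)$ for ${\bf\Psi}_k$ and $O(k)$ for ${\bf\Phi}_k$. So, for large $C$, we have $h\ge1$ and $h=\Theta(\lambda)$. Set all variables outside one copy of $T_{h+j_0}(H)$ to $1$, and apply Lemma \ref{predict} to the restricted program. Since $\log(30n')=O(h+\log k)$, the lower bound $2^{\Omega(k\lambda)}$ follows for large $k$.

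For the upper bound in part 1, note that a depth-first order gives $\cw(T'(H))=O(kL)$ for every subtree $T'$ of $T_\ell$ of height less than $L$. In particular, there is an exact OBDD of size $n2^{O(k\log(n/k))}$.

To obtain size $n2^{O(k/\varepsilon)}$, we use Baker's layering \cite{Baker}. Let $L$ be the power of two in $[1/\varepsilon,2/\varepsilon)$. The program chooses a uniform residue $i$ modulo $L$. It omits the clauses between depths $j$ and $j+1$ for all $j\equiv i \pmod L$, and checks the other clauses with an OBDD of size $n2^{O(kL)}$. It accepts every satisfying assignment, and it omits any given clause with probability at most $1/L\le\varepsilon$.

For part 2 we use a theorem of Dvo\v r\'ak and Sereni \cite{DS}. For all $k$ and $d$ there is $g(k,d)$ such that every graph $G$ of treewidth at most $k$ has a random vertex set $X$ with two properties: each vertex lies in $X$ with probability at most $1/d$, and $G-X$ always has treedepth, and hence pathwidth, at most $g(k,d)$.

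Apply this to the primal graph with $d=\lceil2(k+1)/\varepsilon\rceil$. By the Chernoff bound, there is a list of $Q=O(d\log n)$ such sets, with $Q$ a power of two, in which each variable appears at most $2Q/d$ times. The program picks a uniform set $X$ from the list and checks, with an OBDD, the clauses having no variable in $X$. A clause has at most $k+1$ variables, so it is omitted with probability at most $\varepsilon$. The size is $O(Qn2^{g(k,d)})$.
$\blacksquare$

\section{Read-twice branching programs}\label{sec:twice}

\begin{theorem}\label{twice}
Every satisfiable CNF with $n$ variables and treewidth at most $k$ is represented by a nondeterministic read-twice program of size
\[
n^{O(1)}\,2^{O(k\sqrt{\log n})}\le 2^{O(k^2)}\,n^{O(1)}.
\]
\end{theorem}

A depth-first evaluation along a tree decomposition keeps a stack of $O(k\log n)$ bits. We keep only a small part of this stack, guess the other values when they are needed, and verify all guesses with one counter. The verification uses registers that already hold other data and are inspected before and after a recursive call. This device comes from Ben-Or and Cleve \cite{BC} and from catalytic computation \cite{Catalytic,CookMertz}. Here we cannot repeat a call in order to undo its effect. Instead, we weight the checks so that errors cannot cancel.

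{\bf Proof.}
We may assume $k\le n$. By a theorem of Bodlaender \cite{Bodlaender}, the primal graph has a rooted binary tree decomposition of height at most $h=O(\log n)$ whose bags $B_t$ have size at most $\kappa=3k+3$. Let $\tp(v)$ be the highest node whose bag contains the variable $v$, and let $d(v)$ be its depth.

Colour the variables greedily, in order of depth, with $\kappa$ colours so that the variables of each bag get distinct colours. This is possible because all earlier variables sharing a bag with $v$ lie in $B_{\tp(v)}$. Write $u\preceq v$ if $u$ and $v$ have the same colour and $\tp(u)$ is in the subtree rooted at $\tp(v)$. We need two facts.
\begin{itemize}
\item[(i)] If $u$ has the colour of $v$ and occurs in a bag of the subtree rooted at $\tp(v)$, then $u\preceq v$. Otherwise $u\ne v$ would both belong to $B_{\tp(v)}$.
\item[(ii)] For fixed $u$, the variables $v\neq u$ with $u\preceq v$ have distinct depths, all smaller than $d(u)$.
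\end{itemize}

Let $L=\lceil\sqrt h\,\rceil$, and call a node a \emph{checkpoint} if its depth is divisible by $L$. A variable $v\in B_t$ is \emph{stored} at $t$ if it belongs to the bag of a checkpoint that is a proper ancestor of $t$. Otherwise it is \emph{guessed} at $t$. A variable $v$ can be guessed only at distance less than $L$ below $\tp(v)$. So the number $n_v$ of nodes at which it is guessed is less than $2^L$.

\emph{The program.} The memory holds an integer register for each colour, an integer counter $\Gamma$, and a stack of assignments to bags. The registers and the counter start at $0$. We write $R(v)$ for the register of the colour of $v$. The program visits the root, where a visit to a node $t$ consists of the following steps.
\begin{enumerate}
\item For each $v$ with $\tp(v)=t$, read $x_v$ and subtract $2^{d(v)}(1-2x_v)R(v)$ from $\Gamma$.
\item For each $v$ guessed at $t$, guess a bit $y_{v,t}$ and add it to $R(v)$. Take the values of the stored variables from the stack. Reject if the resulting assignment to $B_t$ falsifies a clause whose variables lie in $B_t$.
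\item Visit the children of $t$. If $t$ is a checkpoint, keep the assignment to $B_t$ on the stack during these visits.
\item For each $v$ with $\tp(v)=t$, read $x_v$ again, subtract $n_vx_v$ from $R(v)$, and then add $2^{d(v)}(1-2x_v)R(v)$ to $\Gamma$.
\end{enumerate}
Put $K=(h+1)2^L$. The program rejects as soon as a register leaves $[0,K]$ or $|\Gamma|$ exceeds $\kappa(h+1)2^hK$. Otherwise it accepts exactly when $\Gamma=0$ at the end.

\emph{Soundness.} Consider an accepting run on an input $x$. Let $\delta_v=\sum_t(y_{v,t}-x_v)$, where $t$ ranges over the nodes at which $v$ is guessed. All nonzero terms of this sum have the sign of $1-2x_v$. So $(1-2x_v)\delta_v=|\delta_v|$, and this is the number of wrong guesses for $v$.

By (i), the register $R(v)$ changes by exactly $\sum_{u\preceq v}\delta_u$ between the two updates of $\Gamma$ made for $v$. By (ii), the final value of the counter therefore satisfies
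\[
\Gamma=\sum_v2^{d(v)}(1-2x_v)\sum_{u\preceq v}\delta_u\ \ge\ \sum_u|\delta_u|\Bigl(2^{d(u)}-\sum_{j<d(u)}2^j\Bigr)=\sum_u|\delta_u|.
\]
As $\Gamma=0$, all guesses are correct, and hence so are all stored values. The variables of each clause lie in some bag, so $x$ satisfies the CNF.

\emph{Completeness.} Let $x$ satisfy the CNF, and let all guesses be correct. Once both reads of a variable are processed, its total contribution to its register and to $\Gamma$ is $0$. At any time, at most $h+1$ variables of each colour have been read exactly once. Each of them contributes between $0$ and $2^L$ to its register, and at most $2^hK$ in absolute value to $\Gamma$. So the range conditions hold, and the run accepts.

\emph{Size.} The nodes of the branching program are the pairs (step, memory contents). Reads are labelled edges, and all other transitions are unlabelled. The sequence of steps is fixed and reads each variable twice, so the program is read-twice. There are $n^{O(1)}$ steps. The stack and the current bag take at most $\kappa(h/L+2)$ bits, the registers take $O(\kappa(L+\log h))$ bits, and the counter takes $O(\log n)$ bits. This gives the first bound. The second follows from $k\sqrt{\log n}\le k^2+\log n$.
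$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Baker} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{BC} M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.} 21, 1992.
\bibitem{Bodlaender} H. L. Bodlaender. NC-algorithms for graphs with small treewidth. In \emph{WG}, 1988.
\bibitem{BSW} B. Bollig, M. Sauerhoff and I. Wegener. On the nonapproximability of Boolean functions by OBDDs and read-$k$-times branching programs. \emph{Inf. Comput.} 178, 2002.
\bibitem{Bollobas} B. Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9, 1988.
\bibitem{BRS} A. Borodin, A. Razborov and R. Smolensky. On lower bounds for read-$k$-times branching programs. \emph{Comput. Complexity} 3, 1993.
\bibitem{Catalytic} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff and F. Speelman. Computing with a full memory: catalytic space. In \emph{STOC}, 2014.
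\bibitem{CM} A. de Colnet and S. Mengel. Lower bounds for approximate knowledge compilation. In \emph{IJCAI}, 2020. arXiv:2011.13721.
\bibitem{CookMertz} J. Cook and I. Mertz. Tree evaluation is in space $O(\log n\cdot\log\log n)$. In \emph{STOC}, 2024.
\bibitem{DS} Z. Dvo\v r\'ak and J.-S. Sereni. On fractional fragility rates of graph classes. \emph{Electron. J. Combin.} 27(4), P4.9, 2020.
\bibitem{FPV} A. Ferrara, G. Pan and M. Y. Vardi. Treewidth in verification: local vs.\ global. In \emph{LPAR}, 2005.
\bibitem{KNR} I. Kremer, N. Nisan and D. Ron. On randomized one-round communication complexity. \emph{Comput. Complexity} 8, 1999.
\bibitem{RazgonAlgo} I. Razgon. On the read-once property of branching programs and CNFs of bounded treewidth. \emph{Algorithmica} 75, 2016.
\bibitem{RazgonPartial} I. Razgon. Partial matching width and its application to lower bounds for branching programs. arXiv:1709.08890, 2017.
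\bibitem{RazgonSplit} I. Razgon. The splitting power of branching programs of bounded repetition and CNFs of bounded width. arXiv:2201.02173, 2022.
\bibitem{Sau97} M. Sauerhoff. On nondeterminism versus randomness for read-once branching programs. ECCC TR97-030, 1997.
\bibitem{Sau98} M. Sauerhoff. Randomness and nondeterminism are incomparable for read-once branching programs. ECCC TR98-018, 1998.
\end{thebibliography}

\appendix
\section{Proof of Theorem \ref{rect}}

We reduce the statement to the standard spectral norm bound for the disjointness matrix. Apply Proposition \ref{scatter} to the edges between $A$ and $B$. Name the ends so that $u_i\in A$ and $v_i\in B$, and take $U_i=N_i\setminus\{u_i,v_i\}$.

Let $z$ range over the assignments to the variables other than $u_1,v_1,\dots,u_J,v_J$. Since the sets $N_i$ are disjoint, $f$ depends only on $z$. Denote by $\varphi_z$ and $R_z$ the restrictions of $\varphi$ and $R$ by $z$. View $\varphi_z$ as a $0/1$ matrix whose rows are the assignments to the $u_i$ and whose columns are the assignments to the $v_i$. Then $R_z$ is the product of a set of rows and a set of columns. Multiplying the matrix on both sides by their indicator vectors gives
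\begin{equation}\label{spectral}
|R_z\cap\varphi_z|\le\|\varphi_z\|\sqrt{|R_z|},
\end{equation}
where $\|\cdot\|$ is the spectral norm.

No edge joins two different pairs $\{u_i,v_i\}$. So $\varphi_z$ is either zero or a tensor product $M_1\otimes\dots\otimes M_J$, where the $2\times2$ matrix $M_i$ records the allowed values of $u_i$ and $v_i$. The squared spectral norm of any $0/1$ matrix is at most its number of ones. Moreover, if $z$ equals $1$ throughout $U_i$, then
\[
M_i=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad\|M_i\|^2=\frac{3+\sqrt5}2<\frac78\cdot3.
\]
Both the norm and the number of ones are multiplicative under tensor products. Therefore $\|\varphi_z\|^2\le(7/8)^{f(z)}|\varphi_z|$ for every $z$.

Sum \eqref{spectral} over $z$, and apply the Cauchy--Schwarz inequality and then Proposition \ref{scatter}:
\[
|R\cap\varphi|^2\le\Bigl(\sum_z|R_z|\Bigr)\Bigl(\sum_z(7/8)^{f(z)}|\varphi_z|\Bigr)=|R|\,|\varphi|\;\E\,(7/8)^{f(x)}\le2^{-\beta t}|R|\,|\varphi|.
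\]
$\blacksquare$

\end{document}
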